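\documentclass[a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}

\newcommand{\floor}[1]{\left\lfloor #1 \right\rfloor}
\newcommand{\ceil}[1]{\left\lceil #1 \right\rceil}
\newcommand{\lcp}{\mathsf{lcp}}
\newcommand{\LCE}{\mathsf{LCE}}
\newcommand{\Query}{\mathsf{Query}}
\newcommand{\last}{\mathsf{last}}

\title{Deterministic sub-linear space LCE queries with a single quadtree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A longest common extension (LCE) query names two suffixes of a read-only string of
length $n$ and asks how many leading characters they share.
Tanimura et al.\ (CPM 2016) proved that, for every $1\le\tau\le n$, such queries can be
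answered in $O(\tau\min\{\log\tau,\log\frac{n}{\tau}\})$ time after a deterministic
preprocessing that takes $O(n\tau)$ time and $O(n/\tau)$ space.
Their proof combines a hierarchy of intervals, a hierarchy of distance classes,
a hybrid of the two, and a further structure for periodic substrings.
We give a simpler proof of the same theorem that uses one hierarchy for all $\tau$.
The string is written into a matrix, and each step of a query moves the two positions
into a common quadrant. The minimum in the query time arises because
the recursion stops when it runs out of either columns or rows.
\end{abstract}

\section{Introduction}

For a string $w$ of length $n$, the \emph{longest common extension} $\LCE(i,j)$ is the
number of characters that match when $w$ is read from positions $i$ and $j$ up to the
first disagreement. Algorithms for approximate pattern matching, for finding repetitions and
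palindromes, and for sorting suffixes all rely on such queries~\cite{Gusfield,KSB}.

Direct comparison needs no preprocessing but may take linear time, whereas a suffix array
with range minimum queries gives constant time but occupies $\Theta(n)$ words.
Between these extremes, one allows $O(n/\tau)$ words, both for the data structure and
for building it. Bille et al.~\cite{Bille14,Bille15} gave deterministic solutions with query time as low as
$O(\tau)$, the latter at the price of superquadratic preprocessing.
Tanimura et al.~\cite{Tanimura} obtained $O(n\tau)$ preprocessing time and
$O(\tau\min\{\log\tau,\log\frac{n}{\tau}\})$ query time for all $\tau$.
Birenzwige et al.~\cite{BGP} and Kosolobov and Sivukhin~\cite{KS} later achieved better
bounds through locally consistent parsing. Their proofs are considerably longer, and their
deterministic results assume $n/\tau=\Omega(\log n)$ and $n/\tau=\Omega(\log^2 n)$, respectively.
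See Table~\ref{table:results}.

The simplest proof of the theorem of~\cite{Tanimura} that we know of is the original one.
It starts from the method of~\cite[Section~2]{Bille15}, which repeatedly halves an interval
containing both query positions and then passes nearby positions to a separate structure
based on periods. It adds a second method, which halves the distance to the next sampled
position and gives query time $O(\tau\log\tau)$. To reach $O(\tau\log\frac{n}{\tau})$, it
runs a truncated version of the second method followed by a restricted, two-sided version
of the first. Each of these structures needs its own construction analysis.

\medskip

This article proves the same theorem (Theorem~\ref{thm:main}) with the following simplifications.
\begin{enumerate}
\item We perform the two halvings \emph{in the same step}, as a descent in a quadtree.
One table and one recursive procedure then cover all $\tau$, with no hybrid and no switch
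between methods.
\item We need no structure for periodic substrings, and never compute a period.
For nearby positions, the answer is already an entry of the table.
\item We fill the whole table by one kind of scan, in rounds that are independent of each other.
\end{enumerate}
We do not improve any bound, and several ingredients are borrowed.
Storing best matches for sampled suffixes, and the use of periodicity for nearby positions,
are due to Bille et al.~\cite{Bille15}. Halving the distance to a sample, and finding
best matches by sorting two residue classes of suffixes at a time, are due to
Tanimura et al.~\cite{Tanimura}. We sort short substrings essentially as Gawrychowski and
Kociumaka do~\cite[Section~3.1]{GK}. Everything we need from these papers is proved below.
The only result we use without proof is the textbook linear-space solution (Lemma~\ref{lem:classic}).

Section~\ref{sec:prelim} fixes the notation. Section~\ref{sec:structure} presents the data
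structure and the query, Section~\ref{sec:build} the construction, and
Section~\ref{sec:appl} the consequence for suffix sorting.

\begin{table}
\centering
\caption{Deterministic LCE data structures built within $O(n/\tau)$ space. Bounds are asymptotic.}
\label{table:results}
\smallskip
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c|c|c|l|}\hline
Query time & Preprocessing time & Range of $\tau$ & Reference\\\hline
$\tau^2$ & $n^2/\tau$ & $\tau\le\sqrt n$ & \cite{Bille14}\\\hline
$\tau$ & $n^{2+\epsilon}$ & $\tau\le n$ & \cite{Bille15}\\\hline
$\tau\sqrt{\log^* n}$ & $n\log\tau$ & $\tau=O(n/\log n)$ & \cite{BGP}\\\hline
$\tau$ & $n\log_{n/\tau}n$ & $\tau=O(n/\log^2 n)$ & \cite{KS}\\\hline
$\tau\min\{\log\tau,\log\frac{n}{\tau}\}$ & $n\tau$ & $\tau\le n$ & \cite{Tanimura}; simpler proof here\\\hline
\end{tabular}
\end{table}

\section{Preliminaries}
\label{sec:prelim}

The input $w=w[0]\cdots w[n-1]$ is a read-only string of positive integers bounded by
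$n^{O(1)}$. We work on a RAM with $\Theta(\log n)$-bit words and count space in words,
excluding $w$. A \emph{position} is an integer in $[0..n-1]$. We write $w[i..]$ for the
suffix at position $i$, and $\lcp(i,j)=\LCE(i,j)$ for the length of the longest common prefix
of $w[i..]$ and $w[j..]$. Logarithms are binary. As usual, a logarithmic factor in a time
bound is taken to be at least $1$, so our target query time is $O(\tau\lambda)$, where
\[
  \lambda=\max\bigl\{1,\ceil{\log\min\{\tau,n/\tau\}}\bigr\}.
\]
Note that $\lambda\le\min\{\tau,n/\tau\}$.

We make two assumptions, which change $n$, $\tau$ and $\lambda$ by constant factors only.
First, we round $\tau$ down to a power of two. Second, we append a virtual sentinel $0$,
count it in $n$, and pad with further zeros, so that $w[i]=0$ exactly when $i\ge n-1$.
The sentinel does not affect queries with $i\ne j$, and queries with $i=j$ are trivial.
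For distinct positions $i,j$, the first mismatch now lies inside the string:
\begin{equation}\label{eq:inside}
  \max\{i,j\}+\lcp(i,j)\le n-1 .
\end{equation}

\begin{lemma}[\cite{KSB,Kasai,BF}]\label{lem:classic}
Given a string of length $N$ over $\{1,\dots,N\}$, one can deterministically, in $O(N)$ time
and space, sort its suffixes and build a structure that returns the length of the longest
common prefix of any two suffixes in $O(1)$ time.
\end{lemma}

\section{Data Structure and Query Computation}
\label{sec:structure}

We use two facts about a position $p$ that competes with $i$ as a match for $j$.
The first lets us replace $j$ by $p$ if $p$ matches at least as well.

\begin{observation}[\cite{Bille15}]\label{obs:jump}
If $\lcp(p,j)\ge\lcp(i,j)$, then $\lcp(i,j)=\min\{\lcp(i,p),\lcp(p,j)\}$.
\end{observation}
\begin{proof}
The suffixes at $i$, $j$ and $p$ share their first $\lcp(i,j)$ characters, so the minimum is
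at least $\lcp(i,j)$. If it were larger, $w[i..]$ and $w[j..]$ would share one more character.
\end{proof}

The second, a form of the standard periodicity argument, says that a long match close to $j$
cannot be beaten by another position close to $j$.

\begin{observation}\label{obs:near}
If $i,p<j$ and $\lcp(i,j)\ge\max\{j-i,\,j-p\}$, then $\lcp(p,j)\le\lcp(i,j)$.
\end{observation}
\begin{proof}
Let $a=j-i$, $b=j-p$ and $e=j+\lcp(i,j)$. Then $w[x]=w[x-a]$ for $j\le x<e$, and
$w[e]\ne w[e-a]$. If $\lcp(p,j)>\lcp(i,j)$, then also $w[x]=w[x-b]$ for $j\le x\le e$.
Both $e-a$ and $e-b$ lie in $[j..e-1]$, so $w[e]=w[e-b]=w[e-b-a]=w[e-a]$, a contradiction.
\end{proof}

\subsection{The Data Structure}
\label{sub:table}

Let $t$ be the largest power of two with $t\le\tau\lambda$, let $m$ be the smallest power of
two with $mt\ge n$, and let $h=\log\min\{t,m\}$. Then $\tau$ divides $t$, and
$t\le\min\{\tau^2,n\}$. Hence $m<2n/t\le 2n/\tau$, and
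\begin{equation}\label{eq:params}
  h\le\min\{2\log\tau,\ 1+\log(n/\tau)\}\le 2\lambda,
  \qquad m<\frac{4n}{\tau\lambda}.
\end{equation}

Write the positions row by row into a matrix with $m$ rows and $t$ columns, leaving any
surplus slots empty. The positions in the last column are \emph{sampled}.
Let $d(i)=t-1-(i\bmod t)$ be the distance from $i$ to the last column.

Consider the quadtree of height $h$ on this matrix. Its root is the whole matrix, and each
\emph{cell} of depth $k<h$ has its four quadrants as children. A cell of depth $k$ spans
$m/2^k$ rows and $t_k=t/2^k$ columns, so a cell of depth $h$ lies within a single column or a
single row. We identify a cell with the set of positions in it, and write $C_k(i)$ for the
cell of depth $k$ containing $i$. A cell is \emph{active} if it is the root or its parent meets
the last column. Every position $i$ in an active cell of depth $k$ satisfies $d(i)<2t_k$.

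For a sampled position $j$, let $\mathcal{C}(j)$ consist of the root and the four children of each of
$C_0(j),\dots,C_{h-1}(j)$. All these cells are active. For each $C\in\mathcal{C}(j)$ with
$C\setminus\{j\}\ne\emptyset$, our \emph{table} stores a best match for $j$ in $C$ and its length:
\[
  L(j,C)=\max_{p\in C\setminus\{j\}}\lcp(p,j),
  \qquad
  \pi(j,C)=\text{a position $p\in C\setminus\{j\}$ attaining this maximum}.
\]
By~\eqref{eq:params}, there are at most $m(4h+1)=O(n/\tau)$ entries.
The cells of depth $k$ form a $2^k\times2^k$ grid, and the grid coordinates of $C_k(i)$ are the
leading $k$ bits of the row and of the column of $i$. The entry for $(j,C)$ is therefore
found in constant time from $j$, the depth of $C$, and the parities of the coordinates of $C$.

Besides the table, we keep a structure of size $O(n/\tau)$ that returns $\lcp(i,j)$ in
$O(\tau)$ time when both $i$ and $j$ are sampled. Lemma~\ref{lem:classes} will provide it.

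\subsection{Answering a Query}

The procedure $\Query(i,j,k)$ requires that $i$ and $j$ lie in a common active cell of depth
$k$. A query $\LCE(i,j)$ is answered by $\Query(i,j,0)$. Figure~\ref{fig:step} shows one step.

\begin{enumerate}
\item If $i=j$, return $n-i$.
\item Compare up to $3t_k$ characters starting at $i$ and at $j$. At the first mismatch, return the
      number of characters matched.
\item Add $\delta=\min\{d(i),d(j)\}$ to both $i$ and $j$. Swap them if necessary so that $j$ is sampled.
\item If $i$ is also sampled, return $\delta+\lcp(i,j)$, using the structure for sampled positions.
\item If $k=h$, return $\delta+L(j,C_h(j))$.
\item Let $C=C_{k+1}(i)$. Return $\delta+\min\{\Query(i,\pi(j,C),k+1),\ L(j,C)\}$.
\end{enumerate}

\begin{figure}
\centering
\begin{tikzpicture}[>=stealth]
  \fill[gray!20] (0,1.2) rectangle (2,2.4);
  \draw (0,0) rectangle (4,2.4);
  \draw (2,0)--(2,2.4) (0,1.2)--(4,1.2);
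  \draw[very thick] (4,0)--(4,2.4);
  \fill (0.5,2.0) circle (2pt) node[left] {$i$};
  \fill (1.5,1.55) circle (2pt) node[left] {$p$};
  \fill (4,0.5) circle (2pt) node[right] {$j$};
  \draw[->,dashed,shorten >=3pt] (4,0.5) to[bend left=20] (1.5,1.55);
  \begin{scope}[xshift=6cm]
    \fill[gray!20] (2,1.2) rectangle (4,2.4);
    \draw (0,0) rectangle (4,2.4);
    \draw (2,0)--(2,2.4) (0,1.2)--(4,1.2);
    \draw[very thick] (4,0)--(4,2.4);
    \draw (0.5,2.0) circle (2pt) node[left] {$i$};
    \draw (1.5,1.55) circle (2pt) node[left] {$p$};
    \fill (3.0,2.0) circle (2pt);
    \fill (4,1.55) circle (2pt);
    \draw[->,shorten >=3pt,shorten <=3pt] (0.5,2.0)--(3.0,2.0);
    \draw[->,shorten >=3pt,shorten <=3pt] (1.5,1.55)--(4,1.55);
  \end{scope}
\end{tikzpicture}
\caption{The cell $C_k(j)$, with the last column drawn thick. Left: $j$ is replaced by its best
match $p$ in the quadrant of $i$. Right: the next call slides both positions until one of them is sampled.}
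\label{fig:step}
\end{figure}

\begin{lemma}\label{lem:query}
$\Query(i,j,0)$ returns $\lcp(i,j)$ in $O(\tau\lambda)$ time.
\end{lemma}
\begin{proof}
We show by downward induction on $k$ that every call meeting the requirement is correct.
This is clear if it returns in Step~1 or~2. Otherwise $i\ne j$ and $\lcp(i,j)\ge3t_k$,
while $\delta<2t_k$ because the cell is active. By~\eqref{eq:inside}, Step~3 does not move past the
end of $w$, and it decreases $\lcp(i,j)$ by exactly $\delta$. It moves neither position out of its
row, and their columns still differ by less than $t_k$. Since $j$ is now in the last column,
after Step~3 we have
\[
  i\in C_k(j)\setminus\{j\}\qquad\text{and}\qquad\lcp(i,j)>t_k .
\]
It remains to check that the term added to $\delta$ equals this $\lcp(i,j)$. In Step~4 this is immediate.

In Step~5, the cell $C_h(j)$ contains the unsampled position $i$, so it does not lie within a
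single column. Hence it lies within a row, and $C_h(j)=[j-t_h+1..j]$. Both $i$ and
$p=\pi(j,C_h(j))$ are thus less than $t_h$ to the left of $j$.
Observation~\ref{obs:near} gives $\lcp(p,j)\le\lcp(i,j)$, and equality holds because $p$ is a best match.

In Step~6, $C$ is a child of $C_k(j)$, so it is active and belongs to $\mathcal{C}(j)$.
It contains both $i$ and $p=\pi(j,C)$, so the recursive call meets the requirement and returns
$\lcp(i,p)$. Since $i\in C\setminus\{j\}$, we have $\lcp(p,j)\ge\lcp(i,j)$, and
Observation~\ref{obs:jump} applies.

Step~4 is answered at most once and costs $O(\tau)$. Apart from this, the call at depth $k$ costs
$O(t_k)$, and $\sum_k t_k<2t\le2\tau\lambda$. The recursion stack occupies $O(h+1)=O(n/\tau)$ words.
\end{proof}

\section{Building the Structure}
\label{sec:build}

In a sorted list of suffixes, a best match for $j$ within a cell is the nearest member of that
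cell on one side of $j$ or the other. There is no room to sort all suffixes at once, so,
as in~\cite{Tanimura}, we use $\tau$ rounds. Round $q$, for $0\le q<\tau$, handles the set
\[
  U_q=\{\,i\in[0..n-1] : i\bmod\tau\in\{q,\tau-1\}\,\}.
\]
Each $U_q$ has $O(n/\tau)$ elements and contains all sampled positions, because $\tau$ divides $t$.

\subsection{Sorting Two Residue Classes}

\begin{lemma}\label{lem:classes}
In $O(n)$ time and $O(n/\tau)$ space, we can sort the suffixes starting in $U_q$ and build a
structure that returns $\lcp(i,j)$ in $O(\tau)$ time for all distinct $i,j\in U_q$.
\end{lemma}
\begin{proof}
Let $N=|U_q|$. We first sort the $N$ \emph{blocks} $w[i]\cdots w[i+\tau-1]$, $i\in U_q$, each
represented by its position. If $\tau\le\sqrt n$, we use radix sort in base $\ceil{\sqrt n}$.
A character has $O(1)$ digits, so there are $O(\tau)$ passes, each taking
$O(N+\sqrt n)=O(n/\tau)$ time and space. If $\tau>\sqrt n$, we insert the blocks into a
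compacted trie with sorted child lists, whose edge labels point into $w$. An insertion reads
one block and inspects each of the $O(N)$ edges at most once, so it costs $O(\tau+N)=O(\tau)$.
Either way, sorting takes $O(n)$ time and $O(n/\tau)$ space. Comparing neighbours in the sorted
order, in $O(N\tau)=O(n)$ time, we then \emph{name} each block by its rank among the distinct blocks.

Let $x$ be the string of the names of the blocks at $q,q+\tau,q+2\tau,\dots$, followed, if
$q\ne\tau-1$, by those at $\tau-1,2\tau-1,\dots$. Apply Lemma~\ref{lem:classic} to $x$.
Take distinct $i,j\in U_q$ and put $r=\floor{\lcp(i,j)/\tau}$. By~\eqref{eq:inside}, both
$i+r\tau$ and $j+r\tau$ are positions. So the suffixes of $x$ corresponding to $i$ and $j$
agree in exactly $r$ names, and their next names are those of the blocks containing the first
mismatch. They are therefore ordered as $w[i..]$ and $w[j..]$ are. Moreover, $\lcp(i,j)$
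is obtained from $r$ by comparing at most $\tau$ characters starting at $i+r\tau$ and $j+r\tau$.
\end{proof}

\subsection{Filling the Table}

Initially, all $L(j,C)$ equal $-1$. In round $q$ we apply Lemma~\ref{lem:classes} and scan $U_q$
twice, in increasing and in decreasing order of suffixes. During a scan, $\last[C]$ holds the
most recently visited position of each active cell $C$, and is initially undefined.
The active cells of depth $k$ lie in the last two columns of the $2^k\times2^k$ grid, so $\last$
is an array with fewer than $2^{h+2}\le4m$ entries. On visiting a position $j$, we do the following.
\begin{itemize}
\item[(a)] If $j$ is sampled, then for each $C\in\mathcal{C}(j)$ for which $p=\last[C]$ is defined,
      compute $\lcp(p,j)$. If it exceeds $L(j,C)$, store it in $L(j,C)$ and set $\pi(j,C)=p$.
\item[(b)] For each $k=0,\dots,h$ such that $C_k(j)$ is active, set $\last[C_k(j)]=j$.
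\end{itemize}

Every candidate tested for $(j,C)$ belongs to $C\setminus\{j\}$, so it suffices to see that a best one
is tested. Let $p^*$ be a best match for $j$ in $C\setminus\{j\}$. In round $p^*\bmod\tau$, one of
the two scans visits $p^*$ before $j$. When that scan reaches $j$, the position $p=\last[C]$ is either
$p^*$ or lies between $p^*$ and $j$ in suffix order. A suffix that lies between two others
begins with their common prefix, so $\lcp(p,j)\ge\lcp(p^*,j)$, as required.

In one scan, (a) makes at most one $O(\tau)$-time query for each of the $O(n/\tau)$ table entries,
and (b) spends $O(h+1)=O(\lambda)=O(\tau)$ time on each of the $O(n/\tau)$ positions.
A round thus takes $O(n)$ time, and all rounds reuse the same $O(n/\tau)$ words.
We keep the structure of Lemma~\ref{lem:classes} from the last round for queries between sampled
positions. Together with Lemma~\ref{lem:query}, this proves the theorem.

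\begin{theorem}[first proved in~\cite{Tanimura}]\label{thm:main}
Let $w$ be a read-only string of length $n$ over a polynomially bounded integer alphabet, and let
$1\le\tau\le n$ be an integer. A deterministic algorithm running in $O(n\tau)$ time and
$O(n/\tau)$ space builds a data structure of size $O(n/\tau)$ that answers every LCE query on $w$ in
$O(\tau\min\{\log\tau,\log\frac{n}{\tau}\})$ time.
\end{theorem}

\section{Applications}
\label{sec:appl}

One LCE query and one character comparison decide the order of two suffixes. Heapsort therefore
sorts any $b$ suffixes, given as an array of positions, in $O(n\tau+b\tau\lambda\log b)$ time
with $O(n/\tau)$ words in addition to the string and that array. Taking $b=n$ recovers the
$O(n\tau\lambda\log n)$ bound for suffix array construction noted in~\cite{Tanimura}.

\begin{thebibliography}{10}

\bibitem{BF}
M.~A. Bender and M.~Farach-Colton.
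\newblock The LCA problem revisited.
\newblock In \emph{Proc. LATIN 2000}, pages 88--94, 2000.

\bibitem{Bille15}
P.~Bille, I.~L. G{\o}rtz, M.~B.~T. Knudsen, M.~Lewenstein, and H.~W. Vildh{\o}j.
\newblock Longest common extensions in sublinear space.
\newblock In \emph{Proc. CPM 2015}, pages 65--76, 2015. arXiv:1504.02671.

\bibitem{Bille14}
P.~Bille, I.~L. G{\o}rtz, B.~Sach, and H.~W. Vildh{\o}j.
\newblock Time-space trade-offs for longest common extensions.
\newblock \emph{J. Discrete Algorithms}, 25:42--50, 2014.

\bibitem{BGP}
O.~Birenzwige, S.~Golan, and E.~Porat.
\newblock Locally consistent parsing for text indexing in small space.
\newblock In \emph{Proc. SODA 2020}, 2020. arXiv:1812.00359.

\bibitem{GK}
P.~Gawrychowski and T.~Kociumaka.
\newblock Sparse suffix tree construction in optimal time and space.
\newblock In \emph{Proc. SODA 2017}, pages 425--439, 2017. arXiv:1608.00865.

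\bibitem{Gusfield}
D.~Gusfield.
\newblock \emph{Algorithms on Strings, Trees, and Sequences}.
\newblock Cambridge University Press, 1997.

\bibitem{KSB}
J.~K{\"a}rkk{\"a}inen, P.~Sanders, and S.~Burkhardt.
\newblock Linear work suffix array construction.
\newblock \emph{J. ACM}, 53(6):918--936, 2006.

\bibitem{Kasai}
T.~Kasai, G.~Lee, H.~Arimura, S.~Arikawa, and K.~Park.
\newblock Linear-time longest-common-prefix computation in suffix arrays and its applications.
\newblock In \emph{Proc. CPM 2001}, pages 181--192, 2001.

\bibitem{KS}
D.~Kosolobov and N.~Sivukhin.
\newblock Construction of sparse suffix trees and LCE indexes in optimal time and space.
\newblock In \emph{Proc. CPM 2024}, LIPIcs 296, article 20, 2024. arXiv:2105.03782.

\bibitem{Tanimura}
Y.~Tanimura, T.~I, H.~Bannai, S.~Inenaga, S.~J. Puglisi, and M.~Takeda.
\newblock Deterministic sub-linear space LCE data structures with efficient construction.
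\newblock In \emph{Proc. CPM 2016}, LIPIcs 54, pages 1:1--1:10, 2016. arXiv:1601.07670.

\end{thebibliography}

\end{document}
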